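\documentclass[11pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,left=2cm,right=2cm,top=3cm,bottom=2cm]{geometry}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\vp}{\varphi}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wt}{\widetilde}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal Orlicz-Sobolev domains for embeddings with arbitrary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when there is a largest Orlicz-Sobolev space of order $m$ embedded into a given Orlicz space $L^B(\mu)$. Cianchi and Musil answered this for measures in $\rn$ that decay on balls like $r^\gamma$, with $\gamma\ge n-m$. For an arbitrary finite measure, we identify the only possible optimal space and characterize its existence by a maximal function inequality. Boyd indices decide the question outside a critical range, and we show that they cannot decide it in general. For measures that are regular with respect to any gauge, an explicit one-dimensional condition is necessary and sufficient. For Ahlfors $\gamma$-regular measures with $0<\gamma<n-m$, it reads $(n-\gamma)/m<i_B\le I_B<\infty$. A necessary and sufficient reduction principle for rearrangement-invariant norms is also obtained.
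\end{abstract}

\maketitle

\section{Introduction}

This paper is about embeddings of the form
\begin{equation}\label{emb}
W^{m,A}(\Omega)\to L^B(\Ob,\mu).
\end{equation}
Here $\Omega$ is a bounded Lipschitz domain in $\rn$, $A$ and $B$ are Young functions, and $\mu$ is a finite Borel measure on $\Ob$. Sobolev inequalities, their weighted versions, and trace inequalities on submanifolds or fractals are all of this type. Given $B$ and $\mu$, we call $W^{m,A}(\Omega)$ the \emph{optimal domain} if \eqref{emb} holds and this space contains every other Orlicz-Sobolev space of order $m$ for which \eqref{emb} holds. If $m\ge n$, the optimal domain is always $W^{m,1}(\Omega)$, so we assume throughout that $1\le m<n$.

For Lebesgue measure, an optimal Orlicz \emph{target} always exists \cite{Ci96,Ci06}, whereas an optimal domain need not. Building on \cite{Mu}, Cianchi and Musil \cite{CM} determined when it does. Their theorem for measures \cite[Theorem~3.10]{CM} assumes that
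\begin{equation}\label{frost}
\mu(D_r(x))\le Cr^\gamma\ \text{ for all $x$},\qquad \mu(D_r(x_0))\ge cr^\gamma\ \text{ for some $x_0$},
\end{equation}
for small $r$ and for an exponent $\gamma\in[n-m,n]$, where $D_r(x)$ is the open ball with center $x$ and radius $r$. The optimal domain then exists exactly when an explicit Young function has upper Boyd index less than $n/m$. Musil, Pick and Tak\'a\v c \cite{MPT} later derived results of this kind from a general principle on Orlicz subspaces of rearrangement-invariant spaces.

These arguments depend on the equivalence of the embedding to a one-dimensional Hardy inequality, which breaks down for $\gamma<n-m$. Thus, even the trace of a function in $W^{1,A}(\Omega)$, with $\Omega\subset\mathbb R^3$, on a segment is not covered. In this range, Cianchi, Pick and Slav\'ikov\'a \cite{CPS1} gave sufficient conditions for embeddings, based on an endpoint estimate of Korobkov and Kristensen \cite{KK}. They also showed that measures with the same decay can have different optimal targets. Applications to Orlicz and Lorentz spaces are in \cite{CPS2}, and related estimates for potentials are in \cite{MPS}. To our knowledge, neither a necessary and sufficient reduction principle nor a solution of the optimal domain problem is available for $\gamma<n-m$.

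Our purpose is to drop both the restriction on $\gamma$ and assumption \eqref{frost} itself. Theorem~\ref{T:any} applies to every finite measure. It exhibits the only candidate $W^{m,B_\mu}(\Omega)$, gives a necessary and sufficient condition for it to be the optimal domain, and converts this condition into inequalities between Boyd indices outside a critical range. It contains \cite[Theorem~3.10]{CM}.

Theorem~\ref{T:reg} gives an explicit answer, for every $B$, when $\mu(D_r(x))\simeq h(r)$ on the support of $\mu$, whatever the gauge $h$. Theorem~\ref{T:slow} treats the missing range $0<\gamma<n-m$, where a second obstruction appears, involving the lower Boyd index of $B$. The same theorem disproves the existence of an index criterion valid for all measures, even among those that satisfy \eqref{frost}. Finally, Theorem~\ref{T:red} is a reduction principle for arbitrary rearrangement-invariant norms and gauges. It shows that regular measures are the worst ones with a given decay, a feature noticed in \cite{CPS1} for typical embeddings on affine subspaces.

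The starting point is a description of the positive measures in the dual of a Sobolev space by their fractional maximal function (Proposition~\ref{P:dual}). For $L^1$ norms this goes back to Meyers and Ziemer \cite{MZ} and Maz'ya \cite{Ma}. For $L^p$ norms it follows from the theorem of Muckenhoupt and Wheeden \cite{MW}.

Section~\ref{S:back} fixes notation, and Section~\ref{S:main} contains the statements and examples. Section~\ref{S:max} develops the tools that apply to all measures. The proofs are completed in Section~\ref{S:proofs}.

\section{Background}\label{S:back}

We write $\lesssim$ and $\simeq$ for inequality and equivalence up to constants, which may depend on the fixed data but not on the variables. A positive function $f$ is \emph{almost increasing} if $f(s)\lesssim f(t)$ for $s\le t$; \emph{almost decreasing} is defined similarly. After rescaling, we assume that
\[
\operatorname{diam}\Omega<1\qquad\text{and}\qquad\mu(\Ob)=1 .
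\]
In particular, $|\Omega|\le1$. Measures on $\Ob$ are extended by zero to $\rn$.

\subsection{Young functions and Boyd indices}
A Young function is a convex, left-continuous function $A\colon[0,\infty)\to[0,\infty]$ with $A(0)=0$ that is not constant on $(0,\infty)$. Its conjugate is denoted by $\wt A$ and its right-continuous inverse by $A^{-1}$. Set $\vp_A(t)=1/A^{-1}(1/t)$ for $t\in(0,1]$. Then
\begin{equation}\label{conj}
t/2\le\vp_A(t)\vp_{\wt A}(t)\le t .
\end{equation}
The function $\vp_A$ is quasiconcave: it is non-decreasing and $\vp_A(t)/t$ is non-increasing. Conversely, any positive quasiconcave $\vp$ on $(0,1]$ satisfies $\vp\simeq\vp_A$ for some Young function $A$, unique up to equivalence near infinity. The local Boyd indices $1\le i_A\le I_A\le\infty$ of $A$ (see \cite{Bo,CM}) are then given by
\begin{equation}\label{ind}
\frac1{I_A}=\sup\{\alpha: t^{-\alpha}\vp(t)\text{ is almost increasing}\},\quad
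\frac1{i_A}=\inf\{\alpha: t^{-\alpha}\vp(t)\text{ is almost decreasing}\}.
\end{equation}
For every $\theta>1$ and $\alpha>0$,
\begin{align}
I_A\ge1/\alpha&\implies\vp(\theta t)\le2\theta^\alpha\vp(t)\quad\text{for some arbitrarily small $t$},\label{indI}\\
i_A\le1/\alpha&\implies\vp(\theta t)\ge\tfrac12\theta^\alpha\vp(t)\quad\text{for some arbitrarily small $t$}.\label{indi}
\end{align}
Indeed, iterating the reverse inequalities would contradict \eqref{ind}.

\subsection{Orlicz and rearrangement-invariant spaces}
The decreasing rearrangement of $|f|$ is $f^*$, and $f^{**}(t)=\frac1t\int_0^tf^*$. For a rearrangement-invariant (r.i.) Banach function space $X=X(0,1)$, we denote by $X'$ the associate space and by $\vp_X(t)=\|\chi_{(0,t)}\|_X$ the fundamental function. For $f$ defined on any measure space, $\|f\|_X$ means $\|f^*\|_{X(0,1)}$.

We freely use the Hardy-Littlewood inequality, Hardy's lemma, the boundedness of dilations, and the fact that $f^{**}\le g^{**}$ on $(0,1)$ implies $\|f\|_X\le\|g\|_X$; see \cite{BS}. The Orlicz space $L^A$ carries the Luxemburg norm, and its fundamental function is $\vp_A$. On every finite measure space, its associate norm lies between $\|\cdot\|_{L^{\wt A}}$ and $2\|\cdot\|_{L^{\wt A}}$. Moreover, $L^{A_1}(0,1)\to L^{A_2}(0,1)$ if and only if $\vp_{A_2}\lesssim\vp_{A_1}$.

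\subsection{Sobolev spaces}
The space $W^mX(\Omega)$ is normed by $\sum_{k=0}^m\|\nabla^ku\|_X$, and $W^{m,A}(\Omega)=W^mL^A(\Omega)$. By \cite[Proposition~5.5]{CM}, the spaces $W^{m,A}(\Omega)$ are ordered by inclusion in the same way as the spaces $L^A(0,1)$. The embedding $W^mX(\Omega)\to Y(\Ob,\mu)$ means that
\begin{equation}\label{embXY}
\|u\|_{Y(\Ob,\mu)}\lesssim\|u\|_{W^mX(\Omega)}\qquad\text{for $u\in C^\infty(\Ob)$}.
\end{equation}
The inequality then extends to the traces of all functions in $W^mX(\Omega)$; see Remark~\ref{R:trace}.

Stein's extension operator \cite[Chapter~VI]{St}, multiplied by a cut-off function, is bounded on both $W^{m,1}$ and $W^{m,\infty}$. By the formula for the $K$-functional of this couple \cite{DS}, it maps $u$ to a compactly supported function $\mathcal Eu$ on $\rn$ with
\begin{equation}\label{ext}
(\nabla^j\mathcal Eu)^{**}\lesssim\sum_{k=0}^m(\nabla^ku)^{**}\quad\text{on $(0,\infty)$, for $0\le j\le m$}.
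\end{equation}

\subsection{Measures and gauges}
For a Borel measure $\nu$ and $1\le k<n$, let
\[
M_k\nu(x)=\sup\{r^{k-n}\nu(D):\ D\text{ is an open ball of radius $r$ containing $x$}\}.
\]
The growth function of $\mu$ is $h_\mu(r)=\sup_x\mu(D_r(x))$.

A \emph{gauge} is a non-decreasing function $h\colon(0,\infty)\to(0,1]$ such that $h(r)/r^n$ is non-increasing, $h(0^+)=0$, and $h(r)=1$ for $r\ge1$. Gauges are continuous. If $\mu$ has no atoms, then $\sup_{L\ge1}L^{-n}h_\mu(Lr)$ is a gauge equivalent to $h_\mu$. We call $\mu$ \emph{$h$-regular} if there are constants $0<c_1\le1\le C_1$ such that, for $r>0$,
\begin{equation}\label{reg}
h_\mu(r)\le C_1h(r)\qquad\text{and}\qquad\mu(D_r(x))\ge c_1h(r)\quad\text{for $x\in\operatorname{supp}\mu$}.
\end{equation}
Such measures exist for every gauge \cite{Br}. The choice $h(r)=\min\{r,1\}^\gamma$ gives the Ahlfors $\gamma$-regular measures.

Given a gauge $h$, we set, for $r,s\in(0,1]$,
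\[
\xi(r)=r^{m-n}h(r),\qquad\psi(r)=\frac{r^n}{h(r)},\qquad\rho(s)=\max\{r\le1:h(r)\le s\},\qquad t_s=\rho(s)^n .
\]
Thus $\xi(r)\psi(r)=r^m$ and $h(\rho(s))=s$. The function $\psi$ is non-decreasing and $\psi\le1$.

\section{Main results}\label{S:main}

A \emph{$t$-packing} $P$ is a finite family of balls $D_i$ of radii $r_i\le1$, whose doubles $2D_i$ are pairwise disjoint, together with numbers $c_i\in[0,1]$ such that $\sum c_ir_i^n\le t$. Put $v_P=\sum c_ir_i^m\chi_{D_i}$, and define
\begin{equation}\label{phimu}
\vp_\mu(t)=\sup\bigl\{\|v_P\|_{L^B(\Ob,\mu)}:\ P\text{ is a $t$-packing}\bigr\}\qquad\text{for $t\in(0,1]$}.
\end{equation}
This function is quasiconcave, and $\vp_\mu(t)\lesssim t^{m/n}$ because $v_P\le t^{m/n}$. We denote by $B_\mu$ a Young function such that
\[
B_\mu^{-1}(t)\simeq1/\vp_\mu(1/t)\qquad\text{for $t\ge1$}.
\]
Packings made of one ball show that $\vp_\mu\ge\vp_\mu^0$, where
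\begin{equation}\label{phi0}
\vp^0_\mu(t)=t\sup_{t\le\tau\le1}\tau^{\frac mn-1}\vp_B\bigl(h_\mu(\tau^{1/n})\bigr).
\end{equation}

\begin{theorem}[Optimal domain for an arbitrary measure]\label{T:any}
Let $\mu$ be a nonzero finite Borel measure on $\Ob$, and let $B$ be a Young function.
\begin{enumerate}[\rm(i)]
\item An optimal domain exists in \eqref{emb} if and only if
\begin{equation}\label{maxcond}
\|(M_m(g\mu))^*\|_{L^{\wt{B_\mu}}(0,1)}\lesssim\|g\|_{L^{\wt B}(\Ob,\mu)}\qquad\text{for $g\ge0$}.
\end{equation}
In this case it is $W^{m,B_\mu}(\Omega)$. Otherwise, each Orlicz-Sobolev space satisfying \eqref{emb} is strictly contained in another one satisfying \eqref{emb}.
\item If an optimal domain exists, then $I_{B_\mu}<n/m$ and $I_{B_\mu}\le I_B$.
\item If $I_{B_\mu}<n/m$ and $I_{B_\mu}<i_B$, then an optimal domain exists.
\item If $r^{m-n}h_\mu(r)$ is almost increasing on $(0,1]$, then $\vp_\mu\simeq\vp_\mu^0$, and an optimal domain exists if and only if $I_{B_\mu}<n/m$.
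\end{enumerate}
\end{theorem}

Under \eqref{frost} with $\gamma\ge n-m$, part (iv) is \cite[Theorem~3.10]{CM}. For a general measure, parts (ii) and (iii) decide the question unless
\begin{equation}\label{window}
i_B\le I_{B_\mu}\le I_B\qquad\text{and}\qquad I_{B_\mu}<n/m .
\end{equation}
This range is empty if $i_B\ge n/m$. It consists of at most one value of $I_{B_\mu}$ if $i_B=I_B$, as happens for Lebesgue and Zygmund targets. Within \eqref{window}, we have no criterion simpler than \eqref{maxcond} that applies to all measures; see also Remark~\ref{R:no}.

For regular measures, no case is left out. Given a gauge $h$, define, for $s\in(0,1]$ and $t>0$,
\begin{equation}\label{K}
K_s(t)=\sup\Bigl\{\frac{r^{m-n}}N:\ r>0,\ N\ge1,\ Nh(r)\ge s,\ Nr^n\ge t\Bigr\}.
\end{equation}
One may think of $N$ balls of radius $r$ that carry a total mass $s$. Also, set
\[
\vp_h(t)=t\sup_{0<s\le1}\vp_B(s)K_s(t)\qquad\text{for $t\in(0,1]$}.
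\]

\begin{theorem}[Optimal domain for regular measures]\label{T:reg}
Let $h$ be a gauge, and let $A$ and $B$ be Young functions.
\begin{enumerate}[\rm(i)]
\item If $h_\mu\lesssim h$, then $\vp_\mu\lesssim\vp_h$, and \eqref{emb} holds provided that
\begin{equation}\label{crit}
\|K_s\|_{L^{\wt A}(0,1)}\lesssim B^{-1}(1/s)\qquad\text{for $s\in(0,1]$}.
\end{equation}
\item If $\mu$ is $h$-regular, then $\vp_\mu\simeq\vp_h$, and \eqref{emb} is equivalent to \eqref{crit}. An optimal domain exists if and only if \eqref{crit} holds with $A=B_\mu$.
\end{enumerate}
\end{theorem}

When the gauge is a power, the last condition can be read off from the indices of $B$.

\begin{theorem}[Optimal domain for slowly decaying measures]\label{T:slow}
Let $0<\gamma<n-m$ and $p=\frac{n-\gamma}m$. Assume that $h_\mu(r)\simeq r^\gamma$ on $(0,1]$, as is the case under \eqref{frost}.
\begin{enumerate}[\rm(i)]
\item If $\mu$ is Ahlfors $\gamma$-regular, then an optimal domain exists in \eqref{emb} if and only if
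\begin{equation}\label{slowind}
\frac{n-\gamma}m<i_B\le I_B<\infty .
\end{equation}
\item Without regularity, \eqref{slowind} is still sufficient, and it implies that
\[
B_\mu^{-1}(t)\simeq B^{-1}\bigl(t^{\frac\gamma n}\bigr)\,t^{\frac mn}\qquad\text{near infinity}.
\]
It is also necessary if either $i_B>p$, or $i_B=I_B\ne p$.
\item If $B(t)=t^p$, then $B_\mu$ is equivalent to $t^p$ near infinity. An optimal domain exists for $\dd\mu=|x-x_0|^{\gamma-n}\dd x$ with $x_0\in\Omega$, and it does not exist for any Ahlfors $\gamma$-regular measure.
\end{enumerate}
\end{theorem}

\begin{remark}\label{R:no}
The measures in part (iii) satisfy \eqref{frost} with the same $\gamma$, and have equivalent functions $h_\mu$ and $B_\mu$. Hence no condition on $B$, $B_\mu$ and $h_\mu$, taken up to equivalence, characterizes existence for all measures. In particular, neither the inequality $I_{B_\mu}\le I_B$ nor the inequality $I_{B_\mu}<i_B$ in Theorem~\ref{T:any} can be exchanged for its strict or non-strict counterpart. In the situation of (iii), existence amounts to $W^{m,p}(\Omega)\to L^p(\Ob,\mu)$, which is governed by a capacitary condition \cite[Chapter~7]{AH}.
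\end{remark}

\begin{corollary}[Traces on submanifolds of high codimension]
Let $\mathcal N\subset\Ob$ be a compact $C^1$ submanifold of dimension $d$, where $1\le d<n-m$. An optimal domain exists in $W^{m,A}(\Omega)\to L^B(\mathcal N,\mathcal H^d)$ if and only if $\frac{n-d}m<i_B\le I_B<\infty$.
\end{corollary}

\begin{example}
For the target $L^q(\log L)^\alpha(\mathcal N)$, an optimal domain exists exactly when $q>\frac{n-d}m$. It is then
\[
W^mL^{\frac{nq}{d+mq}}(\log L)^{\frac{n\alpha}{d+mq}}(\Omega).
\]
Thus, for a segment in $\mathbb R^3$ and $m=1$, the target $L^q$ has an optimal domain precisely for $2<q<\infty$.
\end{example}

\begin{example}
Let $\mu$ be $h$-regular with $h(r)\simeq r^{n-m}\log^a(e/r)$ on $(0,1]$, where $a>0$, and let $B(t)=t$. Lemma~\ref{L:K} below gives $sK_s(t)\le K_1(t)\simeq\log^a(e/t)$. Therefore $\vp_h(t)\simeq t\log^a(e/t)$. Since $K_1\in\exp L^{1/a}(0,1)$, the space $W^mL(\log L)^a(\Omega)$ is the optimal domain for $L^1(\Ob,\mu)$. By contrast, this target has no optimal domain when $h(r)=r^\gamma$ with $\gamma<n-m$.
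\end{example}

Our last result concerns general r.i.\ norms. Given a gauge $h$, let
\[
\kappa(s,\sigma)=\sup\{\xi(r):\ 0<r\le\rho(s),\ \psi(r)\ge\sigma\},
\]
with $\sup\emptyset=0$. For $g\in L^1(0,1)$, define functions on $(0,1)$ and on $(0,1)^2$ by
\[
Sg(t)=t^{\frac mn-1}\int_0^{h(t^{1/n})}g^*(s)\dd s,\qquad Rg(s,\sigma)=g^*(s)\,\kappa(s,\sigma).
\]

\begin{theorem}[Reduction principle]\label{T:red}
Let $h$ be a gauge, and let $X$ and $Y$ be r.i.\ spaces. If
\begin{equation}\label{red}
\|Sg\|_{X'}+\|Rg\|_{X'}\lesssim\|g\|_{Y'}\qquad\text{for $g\in Y'(0,1)$},
\end{equation}
then $W^mX(\Omega)\to Y(\Ob,\mu)$ for every $\mu$ with $h_\mu\lesssim h$. Conversely, if this embedding holds for one $h$-regular measure, then \eqref{red} holds.
\end{theorem}

For $h(r)=r^\gamma$, the bound for $S$ is dual to the Hardy inequality used in \cite{CM,CPS1}. If $\gamma<n-m$, then $Rg(s,\sigma)=g^*(s)\sigma^{\frac m{n-\gamma}-1}$ for $\sigma\le s^{\frac{n-\gamma}\gamma}$, and $Rg$ vanishes elsewhere.

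\section{Fractional maximal functions and optimal Orlicz domains}\label{S:max}

We first collect three properties of $M_m$. Part (a) below is a good-$\lambda$ estimate in the spirit of \cite{MW}. For $m=1$, part (c) is a known extension of the Meyers-Ziemer theorem; see \cite[Theorem~2.1]{BMOPR}, and also \cite{FPW}.

\begin{lemma}\label{L:max}
Let $\nu$ be a nonzero finite Borel measure on $\Ob$, and let $w=M_m\nu$. With constants depending only on $n$ and $m$:
\begin{enumerate}[\rm(a)]
\item $t^{1-m/n}w^*(t)$ is almost increasing on $(0,\infty)$, and hence $w^{**}\simeq w^*$;
\item $t\,w^*(t)\simeq\sup\{\int v_P\dd\nu:\ P\text{ is a $t$-packing}\}$ for $t\in(0,1]$;
\item $\int|v|\dd\nu\lesssim\int_{\rn}|\nabla^mv|\,w\dd x$ for $v\in C_c^\infty(\rn)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Vitali's covering lemma and the inequality $\sum r_i^n\le(\sum r_i^{n-k})^{n/(n-k)}$ give
\begin{equation}\label{weak}
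|\{M_k\sigma>\lambda\}|\lesssim(\sigma(\rn)/\lambda)^{\frac n{n-k}}
\end{equation}
for every finite measure $\sigma$.

(a) Let $\lambda'>0$. The set $U=\{w>\lambda'\}$ is open and bounded. Take $x\in U$ and put $d=\operatorname{dist}(x,\rn\setminus U)$. If a ball $D$ of radius $r\ge d$ meets $D_d(x)$, then $3D$ meets $\rn\setminus U$, so $r^{m-n}\nu(D)\le3^{n-m}\lambda'$. Smaller balls meeting $D_d(x)$ lie in $D_{3d}(x)$, and $\nu(D_{3d}(x))\le(3d)^{n-m}\lambda'$. By \eqref{weak}, for $\lambda>3^{n-m}\lambda'$,
\[
|\{w>\lambda\}\cap D_d(x)|\lesssim(\lambda'/\lambda)^{\frac n{n-m}}d^n .
\]
Vitali's lemma, applied to the balls $D_{d/5}(x)\subset U$, yields $|\{w>\lambda\}|\lesssim(\lambda'/\lambda)^{\frac n{n-m}}|U|$. For $\lambda'\le\lambda\le3^{n-m}\lambda'$ this inequality is trivial. Choosing $\lambda'=w^*(y)$, we obtain $w^*(t)\lesssim(y/t)^{1-m/n}w^*(y)$ for $t\le y$.

(b) Since $w\ge r_i^{m-n}\nu(D_i)$ on $D_i$, every $t$-packing satisfies
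\[
\int v_P\dd\nu\lesssim\int w\sum c_i\chi_{D_i}\dd x\lesssim t\,w^{**}(t)\lesssim t\,w^*(t).
\]
Conversely, let $0<\lambda<w^*(t)$. The balls with $\nu(D)>\lambda r^{n-m}$ cover a set of measure greater than $t$. If one of them has radius $r\ge1$, then $\nu(\Ob)>\lambda$. In this case a unit ball containing $\Ob$, with coefficient $t$, is a $t$-packing with $\int v_P\dd\nu\ge\lambda t$. Otherwise, Vitali's lemma provides finitely many of them with disjoint doubles and $\sum r_i^n\ge ct$, where $c=c(n)\le1$. Choose the $c_i$ so that $\sum c_ir_i^n=ct$. Then $\int v_P\dd\nu\ge c\lambda t$.

(c) Let $\sigma$ be a locally finite measure. For a.e.\ $\tau>0$, the set $E=\{|v|>\tau\}$ has smooth boundary. Each $x\in E$ is the center of a ball $D$, of some radius $r$, with $|D\cap E|=|D|/2$. The relative isoperimetric inequality gives $r^{n-1}\lesssim\mathcal H^{n-1}(D\cap\partial E)$. Select disjoint such balls $D_i$ with $E\subset\bigcup5D_i$. Then
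\[
\sigma(E)\lesssim\sum r_i^{n-1}\inf_{D_i}M_1\sigma\lesssim\int_{\partial E}M_1\sigma\dd\mathcal H^{n-1},
\]
and the coarea formula yields
\begin{equation}\label{first}
\int|v|\dd\sigma\lesssim\int|\nabla v|\,M_1\sigma\dd x .
\end{equation}
Next, for every ball $D$ of radius $r$,
\begin{equation}\label{avg}
\frac1{|D|}\int_DM_k\nu\dd x\lesssim\sup\{r_0^{k-n}\nu(D_0):\ D_0\supset D\text{ is a ball of radius $r_0$}\}.
\end{equation}
Indeed, if a ball of radius at least $r$ meets $D$, then its triple contains $D$. Smaller balls meeting $D$ lie in $3D$, and $\int_DM_k(\nu|_{3D})\dd x\lesssim r^k\nu(3D)$ by \eqref{weak}.

Inequality \eqref{avg} implies that $M_1(M_k\nu\dd x)\lesssim M_{k+1}\nu$ for $k<m$. Now apply \eqref{first} to $v$ with $\sigma=\nu$, and then to the derivatives of order $k$ of $v$ with $\sigma=M_k\nu\dd x$, for $k=1,\dots,m-1$.
\end{proof}

Fix $\eta\in C_c^\infty(D_2(0))$ with $0\le\eta\le1$ and $\eta=1$ on $D_1(0)$. For a $t$-packing $P$ with centers $x_i$, let
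\[
u_P(x)=\sum c_ir_i^m\,\eta\Bigl(\frac{x-x_i}{r_i}\Bigr).
\]
Then $u_P\ge v_P$, and $|\nabla^ku_P|\lesssim\sum c_i\chi_{2D_i}$ for $0\le k\le m$. Hence $(\nabla^ku_P)^{**}\lesssim\chi_{(0,t)}^{**}$. Since $f\mapsto f^{**}$ is subadditive, and additive on non-increasing functions, it follows that
\begin{equation}\label{trial}
\Bigl\|\sum_ja_ju_{P_j}\Bigr\|_{W^mX(\Omega)}\lesssim\Bigl\|\sum_ja_j\chi_{(0,t_j)}\Bigr\|_X
\end{equation}
for every finite family of $t_j$-packings $P_j$ and numbers $a_j\ge0$.

\begin{proposition}\label{P:dual}
For every r.i.\ space $X$ and every finite Borel measure $\nu$ on $\Ob$,
\[
\sup\Bigl\{\int|u|\dd\nu:\ u\in C^\infty(\Ob),\ \|u\|_{W^mX(\Omega)}\le1\Bigr\}\simeq\|(M_m\nu)^*\|_{X'(0,1)},
\]
with constants independent of $\nu$.
\end{proposition}

\begin{proof}
Let $w=M_m\nu$. The mollifications $v_\varepsilon$ of $\mathcal Eu$ converge to $u$ uniformly on $\Ob$, and $(\nabla^mv_\varepsilon)^{**}\le(\nabla^m\mathcal Eu)^{**}$. By Lemma~\ref{L:max}(c), inequality \eqref{ext} and Hardy's lemma,
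\[
\int|u|\dd\nu\lesssim\sum_{k=0}^m\int_0^1(\nabla^ku)^*w^*\dd t\le\|u\|_{W^mX(\Omega)}\|w^*\|_{X'(0,1)} .
\]
Conversely, let $f=\sum a_j\chi_{(0,t_j)}$ be a finite sum with $a_j\ge0$. By Lemma~\ref{L:max}(a) and (b), there are $t_j$-packings $P_j$ with $\int u_{P_j}\dd\nu\gtrsim\int_0^{t_j}w^*$. The function $u=\sum a_ju_{P_j}$ satisfies $\int u\dd\nu\gtrsim\int_0^1fw^*$, and $\|u\|_{W^mX(\Omega)}\lesssim\|f\|_X$ by \eqref{trial}. Take the supremum over $f$ with $\|f\|_X\le1$.
\end{proof}

Write $w_g=M_m(g\mu)$. Let $Y$ be an Orlicz space or, if $\mu$ has no atoms, any r.i.\ space. Proposition~\ref{P:dual} and duality show that \eqref{embXY} is equivalent to
\begin{equation}\label{dual}
\|w_g^*\|_{X'(0,1)}\lesssim\|g\|_{Y'(\Ob,\mu)}\qquad\text{for $g\ge0$}.
\end{equation}

\begin{remark}\label{R:trace}
Assume \eqref{embXY}, and let $w=M_m\mu$, so that $w^*\in X'(0,1)$. If $u\in W^mX(\Omega)$, then $\nabla^m\mathcal Eu\in L^1(w\dd x)$. By \eqref{avg}, $w$ is an $A_1$ weight, so mollifications converge in $L^1(w\dd x)$. Lemma~\ref{L:max}(c) then shows that the mollifications of $\mathcal Eu$ converge in $L^1(\mu)$. Their limit is the trace of $u$. It depends linearly on $u$, and agrees with $u$ when $u\in C(\Ob)$. By \eqref{ext} and Fatou's lemma, it satisfies \eqref{embXY}.
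\end{remark}

The next lemma is a variant of the principal alternative of \cite[Theorem~1]{MPT}. We include a direct proof.

\begin{lemma}\label{L:alt}
Let $Z_1$ and $Z_2$ be r.i.\ spaces on $(0,1)$. If every Orlicz space contained in $Z_1$ is contained in $Z_2$, then $\vp_{Z_2}\lesssim\vp_{Z_1}$.
\end{lemma}

\begin{proof}
Write $\vp=\vp_{Z_1}$, and suppose that $\vp_{Z_2}(t_j)\ge4^j\vp(t_j)$ for $j\ge1$. Let $x_j=2^{-j}/\vp(t_j)$. Both $x_j$ and $1/(t_jx_j)$ tend to infinity. Hence
\[
a(x)=\min\{1/(t_jx_j):\ x_j\ge x\}
\]
is a well-defined non-decreasing function. Set $A(x)=\int_0^xa$. Since $A(x_j)\le1/t_j$, we have $\vp_A(t_j)\le2^j\vp(t_j)$, and so $L^A\not\subset Z_2$.

On the other hand, let $f\ge0$ satisfy $\int A(2f)\le1$, whence $\int fa(f)\le1$. Split $f=\sum f_j$ according to the first index that attains the minimum in $a(f)$. Then $f_j\le x_j$ and $\int f_j\le t_jx_j$. Thus $f_j^{**}\le x_j\chi_{(0,t_j)}^{**}$, which gives $\|f_j\|_{Z_1}\le2^{-j}$. Therefore $L^A\subset Z_1$, a contradiction.
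\end{proof}

Consider the r.i.\ norm
\[
\|f\|_Z=\sup\Bigl\{\int_0^1f^*w_g^*\dd t:\ g\ge0,\ \|g\|_{L^{\wt B}(\Ob,\mu)}\le1\Bigr\}.
\]
By \eqref{dual} and Lemma~\ref{L:max}(a) and (b),
\begin{equation}\label{Z}
\text{\eqref{emb} holds}\iff L^A(0,1)\to Z,\qquad\text{and}\qquad\vp_Z(t)\simeq\sup_g\,t\,w_g^*(t)\simeq\vp_\mu(t),
\end{equation}
where $g$ ranges over the same set.

We close this section with two estimates for the norm in $L^{\wt A}$. They provide the link with Boyd indices.

\begin{lemma}\label{L:test}
Let $A$ be a Young function, and let $W\ge0$ be measurable on $(0,1)$.
\begin{enumerate}[\rm(a)]
\item Let $0<\alpha<1$, $L\ge1$, $\theta=Le^L$ and $0<t\le1/\theta$. If, for some $\lambda,C>0$,
\[
yW(y)\ge\lambda y^\alpha\quad\text{and}\quad\vp_A(y)\le C\lambda y^\alpha\qquad\text{for $t<y<\theta t$},
\]
then $\|W\|_{L^{\wt A}}\ge L^{1-\alpha}/(2C)$.
\item If $\omega\ge0$ and $W(t)\le\sup_{t\le v\le1}\omega(v)\vp_A(v)/v$ for $t\in(0,1)$, then
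\[
\|W\|_{L^{\wt A}}\le2\sum_{j\ge0}\omega_j,\qquad\text{where }\ \omega_j=\sup\{\omega(v):2^{-j-1}<v\le2^{-j}\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $f(y)=\chi_{(t,e^Lt)}(y)/\vp_A(Ly)$. Since $A(f(y))\le1/(Ly)$, we have $\|f\|_{L^A}\le1$. Moreover, $\int fW\ge L^{1-\alpha}/C$. The claim follows from H\"older's inequality.

(b) We have $W\le2\sum_j\omega_j2^j\vp_A(2^{-j})\chi_{(0,2^{-j}]}$. Apply the triangle inequality and \eqref{conj}.
\end{proof}

\section{Proof of the main results}\label{S:proofs}

The main step is a two-sided estimate for the rearrangement of $w_g$. The operators $S$ and $R$ act on a function on $(\Ob,\mu)$ through its rearrangement.

\begin{lemma}\label{L:rearr}
Let $h$ be a gauge.
\begin{enumerate}[\rm(a)]
\item If $h_\mu\le C_1h$, then $w_g^{**}\lesssim(Sg)^{**}+(Rg)^{**}$ on $(0,1)$ for every nonnegative $g\in L^1(\mu)$.
\item If $\mu$ is $h$-regular, then for every $g\in L^1(0,1)$ there is a function $G\ge0$ on $\Ob$ such that $G^*(s)\le g^*(cs)$ and $Sg+(Rg)^*\lesssim w_G^*$ on $(0,1)$. The constants, including $c\in(0,1)$, do not depend on $g$.
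\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $t\in(0,1)$, and let $s_0=h(t^{1/n})$. Since $\mu$ has no atoms, we can write $g=g_1+g_2$ with $g_1,g_2\ge0$, where
\[
g_1^*=g^*\chi_{(0,s_0)}\qquad\text{and}\qquad g_2^*(s)=g^*(s+s_0).
\]
Given a $t$-packing $P$, we estimate $\int v_Pg\dd\mu=\sum c_ir_i^m\int_{D_i}g\dd\mu$ in three parts.

For every $i$ we have $r_i^m\int_{D_i}g\dd\mu\lesssim r_i^nSg(r_i^n)$. So the balls with $r_i^n\ge t$ contribute at most a constant times $t\sup_{t\le\tau\le1}Sg(\tau)$.

On the balls with $r_i^n<t$, the function $g_1$ contributes at most $t^{m/n}\int g_1\dd\mu=t\,Sg(t)$.

For the same balls, $\kappa(s_0,\sigma)\ge\xi(r_i)$ when $0<\sigma<\psi(r_i)$, and $r_i^m=\xi(r_i)\psi(r_i)$. Hence $g_2$ contributes at most
\[
\int_{\Ob}\int_0^1F(x,\sigma)\,g_2(x)\kappa(s_0,\sigma)\dd\sigma\dd\mu(x),\qquad F=\sum_{r_i^n<t}c_i\chi_{D_i\times(0,\psi(r_i))}.
\]
Here $0\le F\le1$, and the integral of $F$ is at most $C_1\sum c_ih(r_i)\psi(r_i)\le C_1t$. The function $g_2(x)\kappa(s_0,\sigma)$ is equimeasurable with $\chi_{(s_0,1)}(s)g^*(s)\kappa(s_0,\sigma)$, which does not exceed $Rg$. So this contribution is at most $C_1t(Rg)^{**}(t)$.

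By Lemma~\ref{L:max}(a) and (b),
\[
w_g^{**}(t)\lesssim\sup_{t\le\tau\le1}Sg(\tau)+(Rg)^{**}(t).
\]
Finally, $h(r)/r^n$ is non-increasing, so $Sg\ge\frac12Sg(\tau)$ on $(\tau/2,\tau)$. Thus $Sg(\tau)\le4(Sg)^{**}(t)$ for $\tau\ge t$, and (a) follows.

(b) We may assume that $g=g^*$. Fix $x_0\in\operatorname{supp}\mu$. With the constants from \eqref{reg}, let $L=2^{n+1}C_1/c_1$ and $\varepsilon=2^{-n}/L$, and define
\[
G(x)=g\bigl(\varepsilon h(|x-x_0|)\bigr)\qquad\text{for $x\ne x_0$}.
\]
If $a=|\{g>\lambda\}|>0$, then $\mu(\{G>\lambda\})\le C_1a/\varepsilon$, and $G>\lambda$ on $D_{\rho(a)}(x_0)\setminus\{x_0\}$. The first fact gives $G^*(s)\le g(\varepsilon s/C_1)$. The second, integrated in $\lambda$, gives
\[
\int_{D_r(x_0)}G\dd\mu\ge c_1\int_0^{h(r)}g\dd s .
\]
Lemma~\ref{L:max}(b), for a single ball, now yields $Sg\lesssim w_G^*$.

To estimate $Rg$, let $\rho_l=\rho(L^{-l})$ for $l\ge0$, and
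\[
\Sigma_l=\operatorname{supp}\mu\cap\bigl(D_{\rho_l}(x_0)\setminus D_{2\rho_{l+1}}(x_0)\bigr).
\]
By the choice of $L$, we have $\mu(\Sigma_l)\ge c_1L^{-l}/2$. Fix $\lambda>0$, and let $T_l$ be the part of $\{Rg>\lambda\}$ where $L^{-l-1}<s\le L^{-l}$. If $T_l\ne\emptyset$, choose, among the radii $r\le\rho_l$ with $g(L^{-l-1})\xi(r)>\lambda$, a radius $r_l$ for which $\psi(r_l)$ is at least half the supremum. By the definition of $\kappa$,
\[
|T_l|\le2L^{-l}\psi(r_l).
\]
Let $\{y_i\}$ be a maximal $2r_l$-separated subset of $\Sigma_l$. The balls $D_{2r_l}(y_i)$ cover $\Sigma_l$, so their number is $\gtrsim L^{-l}/h(r_l)$. The balls $D_{r_l}(y_i)$ are disjoint and lie in $D_{2\rho_l}(x_0)$, where $G\ge g(L^{-l-1})$. Hence $w_G>c_1\lambda$ on each of them. At least half of each lies outside $D_{2\rho_{l+1}}(x_0)$, namely the half facing away from $x_0$. Consequently,
\[
\bigl|\{w_G>c_1\lambda\}\cap\bigl(D_{2\rho_l}(x_0)\setminus D_{2\rho_{l+1}}(x_0)\bigr)\bigr|\gtrsim\frac{L^{-l}r_l^n}{h(r_l)}\gtrsim|T_l|.
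\]
These annuli are disjoint, so $|\{Rg>\lambda\}|\lesssim|\{w_G>c_1\lambda\}|$. By Lemma~\ref{L:max}(a), $(Rg)^*\lesssim w_G^*$.
\end{proof}

\begin{lemma}\label{L:K}
Let $h$ be a gauge and $0<s\le s'\le1$.
\begin{enumerate}[\rm(a)]
\item $K_s(t)$ is non-increasing in $s$ and in $t$, and $t^{1-m/n}K_s(t)$ is non-decreasing in $t$. Moreover, $K_s(t)\le t^{m/n-1}$, with equality if $h(t^{1/n})\ge s$.
\item $sK_s(t)\le s'K_{s'}(s't/s)$.
\item $\kappa(s,t/s)=sK_s(t)$ if $t\le t_s$, and $\kappa(s,t/s)=0$ if $t>t_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a pair $(r,N)$ admissible for $(s,t)$ if it satisfies the constraints in \eqref{K}, and call $r^{m-n}/N$ its value. The value equals $N^{-m/n}(Nr^n)^{m/n-1}$, which is at most $t^{m/n-1}$. The pair $(t^{1/n},1)$ is admissible when $h(t^{1/n})\ge s$. If $(r,N)$ is admissible for $(s,t)$ and $\theta\ge1$, then $(\theta^{1/n}r,N)$ is admissible for $(s,\theta t)$, and $(r,Ns'/s)$ is admissible for $(s',s't/s)$. This proves (a) and (b).

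The second claim in (c) holds because $\psi(\rho(s))=t_s/s$. Let $t\le t_s$. The choice $N=s/h(r)$ shows that $\kappa(s,t/s)\le sK_s(t)$. For the converse, let $(r,N)$ be admissible.

If $r\ge\rho(s)$, its value is at most $\xi(\rho(s))/s$. If $r<\rho(s)$ and $s\psi(r)\ge t$, its value is at most $\xi(r)/s$. In the remaining case, there is $r'\in(r,\rho(s)]$ with $s\psi(r')=t$, and the value is at most $r^m/t\le\xi(r')/s$. In all cases it is at most $\kappa(s,t/s)/s$.
\end{proof}

The next lemma shows that, for Orlicz norms, it suffices to test \eqref{red} on characteristic functions. The idea of passing from weak to strong bounds by rescaling and discretizing a modular inequality is taken from \cite[Lemma~5.3]{CM}.

\begin{lemma}\label{L:orl}
If $X=L^A$ and $Y=L^B$, then \eqref{red} is equivalent to \eqref{crit}.
\end{lemma}

\begin{proof}
Write $E=\wt A$ and $F=\wt B$. Assume \eqref{red}, and take $g=\chi_{(0,s)}$, so that $\|g\|_{L^F}\le s/\vp_B(s)$. On $(s/2,s)\times(0,1)$ we have $Rg\ge\kappa(s/2,\sigma)$, and the latter function is equimeasurable with $t\mapsto\kappa(s/2,2t/s)$. Also, $Sg(t)\ge\frac s2t^{m/n-1}$ for $t>t_{s/2}$. By Lemma~\ref{L:K},
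\[
\tfrac s2\|K_s\|_{L^E}\le\tfrac s2\|K_{s/2}\|_{L^E}\le\|Sg\|_{L^E}+\|Rg\|_{L^E}\lesssim s/\vp_B(s),
\]
which is \eqref{crit}.

Conversely, assume that $\Lambda=\sup_s\vp_B(s)\|K_s\|_{L^E}$ is finite. Choose $a>0$ with $E(a)<\infty$, and put
\[
E_0=E\chi_{(a,\infty)},\qquad c=\tfrac12\min\{1/\Lambda,\ a/\vp_B(1)\}.
\]
We claim that
\begin{equation}\label{modular}
\int_0^1E_0\bigl(c\tau sK_s(t)\bigr)\dd t\le s\bigl(1+F(\tau)\bigr)\qquad\text{if $s\in(0,1]$, $\tau\ge0$ and $sF(\tau)\le1$}.
\end{equation}
Let $s'=1/\max\{1,F(\tau)\}$, so that $s\le s'\le1$. Then $\tau\le F^{-1}(1/s')\le2\vp_B(s')/s'$ by \eqref{conj}. Lemma~\ref{L:K}(b) gives
\[
c\tau sK_s(t)\le2c\,\vp_B(s')K_{s'}(s't/s).
\]
The right-hand side is at most $a$ when $s't/s\ge1$, and it never exceeds $K_{s'}(s't/s)/\|K_{s'}\|_{L^E(0,1)}$. So the integral in \eqref{modular} is at most $s/s'$, which proves the claim.

Now let $g=g^*\ne0$ satisfy $\int_0^1F(g)\le1$. Then $sF(g(s))\le1$. The substitution $\sigma=t/s$, Lemma~\ref{L:K}(c) and \eqref{modular} yield
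\[
\int_0^1\!\!\int_0^1E_0(cRg)\dd\sigma\dd s\le\int_0^1\bigl(1+F(g(s))\bigr)\dd s\le2 .
\]
To treat $S$, set $J(s)=\int_0^sg$ and $s_0=1$. For $j\ge1$, define $s_j$ by $J(s_j)=2^{-j}J(1)$. Since $J$ is concave, $s_j\le2^{-j}$. Let $\tau_j=s_j^{-1}\int_{s_{j+1}}^{s_j}g$. By Jensen's inequality,
\[
s_jF(\tau_j)\le\int_{s_{j+1}}^{s_j}F(g)\dd s\le1 .
\]
If $s_j\le h(t^{1/n})\le s_{j-1}$, then $Sg(t)\le J(s_{j-1})t^{m/n-1}=4\tau_js_jK_{s_j}(t)$. Hence, by \eqref{modular},
\[
\int_0^1E_0(cSg/4)\dd t\le\sum_{j\ge1}s_j\bigl(1+F(\tau_j)\bigr)\le2 .
\]
As $E\le E_0+E(a)$, the norms of $Rg$ and $Sg$ in $L^E$ are bounded independently of $g$. This is \eqref{red}.
\end{proof}

We can now prove the theorems, in their order of dependence.

\begin{proof}[\bf Proof of Theorem~\ref{T:red}]
The embedding is equivalent to \eqref{dual}. By Lemma~\ref{L:rearr}(a), inequality \eqref{red} implies \eqref{dual}. If $\mu$ is $h$-regular, Lemma~\ref{L:rearr}(b) and the boundedness of dilations on $Y'$ give the converse.
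\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T:any}, parts (i) and (ii)]
(i) Condition \eqref{maxcond} says that \eqref{emb} holds with $A=B_\mu$. By \eqref{Z}, if any $A$ satisfies \eqref{emb}, then $\vp_\mu\lesssim\vp_A$, and so $L^A\to L^{B_\mu}$. Thus \eqref{maxcond} makes $W^{m,B_\mu}(\Omega)$ optimal.

Assume that \eqref{maxcond} fails, and let $L^A\to Z$. Then $\vp_A\lesssim\vp_Z$ is false, for otherwise $L^A=L^{B_\mu}$. By Lemma~\ref{L:alt}, some Orlicz space $L^{A_1}\subset Z$ is not contained in $L^A$. The sum $L^A+L^{A_1}$ is an Orlicz space, contained in $Z$ and strictly larger than $L^A$.

(ii) Let \eqref{emb} hold with $A=B_\mu$, and write $\vp=\vp_A$. Suppose that $I_A\ge n/m$. Given $L\ge1$ and $\theta=Le^L$, use \eqref{indI} to find $t<1/\theta$ with $\vp(\theta t)\le2\theta^{m/n}\vp(t)$. By \eqref{Z} and Lemma~\ref{L:max}(a), the function $y^{-m/n}\vp(y)$ is almost increasing. Hence
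\[
\vp(y)\lesssim(y/t)^{m/n}\vp(t)\qquad\text{for $t<y<\theta t$}.
\]
By \eqref{Z}, there is $g\ge0$ with $\|g\|_{L^{\wt B}}\le1$ and $t\,w_g^*(t)\gtrsim\vp(t)$. By Lemma~\ref{L:max}(a), $y\,w_g^*(y)\gtrsim(y/t)^{m/n}\vp(t)$ for $y>t$. Lemma~\ref{L:test}(a) gives $\|w_g^*\|_{L^{\wt A}}\gtrsim L^{1-m/n}$. For large $L$, this contradicts \eqref{maxcond}. Thus $I_A<n/m$.

Next, suppose that $I_B<q<q_1<I_A$. After making $B$ linear near zero, which does not change the space, we have
\[
B(\varepsilon x)\gtrsim\varepsilon^qB(x)\qquad\text{for $x\ge0$ and $0<\varepsilon\le1$}.
\]
Fix a large integer $N$. By \eqref{indI}, and since $\vp(0^+)=0$, there are $t_1,\dots,t_N\le1/N$ with
\[
\vp(Nt_j)\le2N^{1/q_1}\vp(t_j)\qquad\text{and}\qquad\vp(t_{j+1})\le\tfrac12\vp(t_j).
\]
Then
\[
f:=\sum_j\frac{\chi_{(0,t_j)}}{\vp(t_j)}\le4N^{1/q_1}\max_j\frac{\chi_{(0,t_j)}}{\vp(Nt_j)} .
\]
The integral of $A$ of the last maximum is at most $\sum_jt_j/(Nt_j)=1$. Hence $\|f\|_{L^A}\le4N^{1/q_1}$.

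By \eqref{phimu}, there are $t_j$-packings $P_j$ and a constant $C$, independent of $N$, such that the functions $U_j=Cu_{P_j}/\vp(t_j)$ satisfy $\int B(U_j)\dd\mu\ge1$. Since $B$ is superadditive,
\[
\int B\Bigl(\varepsilon\sum_jU_j\Bigr)\dd\mu\gtrsim N\varepsilon^q\qquad\text{for $0<\varepsilon\le1$}.
\]
Therefore $\|\sum U_j\|_{L^B(\Ob,\mu)}\gtrsim N^{1/q}$. Now \eqref{emb} and \eqref{trial} give $N^{1/q}\lesssim N^{1/q_1}$, which is false for large $N$. Thus $I_A\le I_B$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T:reg}]
The assertions relating \eqref{emb} to \eqref{crit} follow from Theorem~\ref{T:red} and Lemma~\ref{L:orl}. Define an r.i.\ norm by
\[
\|f\|_{Z_h}=\sup_{0<s\le1}\vp_B(s)\int_0^1f^*K_s\dd t .
\]
Condition \eqref{crit} means that $L^A\to Z_h$, and $\vp_{Z_h}\simeq\vp_h$ by Lemma~\ref{L:K}(a). So every Orlicz space contained in $Z_h$ is contained in $Z$, and the converse holds if $\mu$ is $h$-regular. Lemma~\ref{L:alt} and \eqref{Z} give the relations between $\vp_\mu$ and $\vp_h$. The last assertion follows from Theorem~\ref{T:any}(i).
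\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T:any}, parts (iii) and (iv)]
Let $A=B_\mu$, $\vp=\vp_A$ and $\Theta(v)=v^{-m/n}\vp(v)$. By \eqref{phi0},
\begin{equation}\label{ball}
\vp_B(h_\mu(r))\lesssim\Theta(r^n)\qquad\text{for $r\in(0,1]$}.
\end{equation}
In both parts, $\mu$ has no atoms. In (iii) this follows from \eqref{ball}, because $\Theta(0^+)=0$. In (iv) it follows from $h_\mu(r)\lesssim r^{n-m}$. Fix a gauge $h\simeq h_\mu$.

(iii) We verify \eqref{crit}. This is an Orlicz version of the trace theorem of Adams \cite{Ad}. Choose $\alpha$ and $\beta$ with
\[
\max\{\tfrac mn,\tfrac1{i_B}\}<\alpha<\tfrac1{I_A},\qquad\max\{\alpha-\tfrac mn,\tfrac1{i_B}\}<\beta<\alpha .
\]
Then $t^{-\alpha}\vp(t)$ is almost increasing and $t^{-\beta}\vp_B(t)$ is almost decreasing. Fix $s$, and set $x(v)=\vp_B(s)/\Theta(v)$.

Let $(r,N)$ be admissible for $(s,t)$, and put $v=Nr^n\ge t$. If $v>1$, the value of the pair is at most $1$. If $v\le1$, then
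\[
\vp_B(s)\frac{r^{m-n}}N=\vartheta\,\frac{\vp(v)}v,\qquad\text{where }\ \vartheta=\frac{r^m\vp_B(s)}{\vp(v)}=N^{-m/n}x(v).
\]
In particular, $\vartheta\le x(v)$. Since $s/N\le h(r)$, inequality \eqref{ball} also gives
\[
\vartheta\lesssim\frac{r^mN^\beta\vp_B(h(r))}{\vp(v)}\lesssim\frac{N^\beta\vp(r^n)}{\vp(v)}\lesssim N^{\beta-\alpha}.
\]
Eliminating $N$, we find $\vartheta^{m/n}\lesssim(\vartheta/x(v))^{\alpha-\beta}$. As $0<\alpha-\beta<m/n$, it follows that $\vartheta\lesssim x(v)^{-\delta}$ for some $\delta=\delta(\alpha,\beta)>0$. Thus
\[
\vp_B(s)K_s(t)\lesssim1+\sup_{t\le v\le1}\omega(v)\frac{\vp(v)}v,\qquad\omega(v)=\min\{x(v),x(v)^{-\delta}\}.
\]
The function $x$ varies by a bounded factor on dyadic intervals, and $x(2^{-j-k})\gtrsim2^{k(\alpha-m/n)}x(2^{-j})$ for $j,k\ge0$. Hence $\sum_j\omega_j$ is bounded uniformly in $s$. Lemma~\ref{L:test}(b) yields \eqref{crit}, and Theorem~\ref{T:reg}(i) yields \eqref{emb}.

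(iv) The function $\xi$ is now almost increasing, so Lemma~\ref{L:K} gives $K_s(t)\lesssim\max\{t,t_s\}^{m/n-1}$. Since $s=h(t_s^{1/n})$, this implies $\vp_h\lesssim\vp_\mu^0$. Hence $\vp_\mu\simeq\vp_\mu^0$ by Theorem~\ref{T:reg}(i).

The condition $I_A<n/m$ is necessary by part (ii). Assume it, and let $m/n<\alpha<1/I_A$. With $v=\max\{t,t_s\}$, inequality \eqref{ball} gives
\[
\vp_B(s)K_s(t)\lesssim\frac{\Theta(t_s)}{\Theta(v)}\,\frac{\vp(v)}v\lesssim\Bigl(\frac{t_s}v\Bigr)^{\alpha-\frac mn}\frac{\vp(v)}v .
\]
Lemma~\ref{L:test}(b), with $\omega(v)=(t_s/v)^{\alpha-m/n}\chi_{[t_s,1]}(v)$, yields \eqref{crit}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T:slow}]
Take $h(r)=\min\{r,1\}^\gamma$, so that $t_s=s^{n/\gamma}$, and let $b(t)=t^{m/n}\vp_B(t^{\gamma/n})$. Note that $p>1$ and $\frac1p=\frac mn+\frac\gamma{np}$. By Lemma~\ref{L:K},
\begin{equation}\label{Kpow}
t\,\vp_B(s)K_s(t)=b(t_s)\min\bigl\{(t/t_s)^{m/n},(t/t_s)^{1/p}\bigr\}.
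\end{equation}
Since $t^{-m/n}b(t)$ is non-decreasing, \eqref{phi0} and Theorem~\ref{T:reg}(i) give
\begin{equation}\label{sandwich}
b(t)\lesssim\vp_\mu(t)\lesssim\vp_h(t)=\sup_{t\le\tau\le1}(t/\tau)^{1/p}b(\tau).
\end{equation}
The two exponents in \eqref{ind}, computed for $b$, equal
\begin{equation}\label{indb}
\frac mn+\frac\gamma{nI_B}\qquad\text{and}\qquad\frac mn+\frac\gamma{ni_B}.
\end{equation}
The first exceeds $m/n$ if and only if $I_B<\infty$. The second is less than $1/p$ if and only if $i_B>p$.

(ii) Assume that $i_B>p$. Then $\vp_\mu\simeq b$ by \eqref{sandwich}, which is the stated formula for $B_\mu^{-1}$. If $I_B=\infty$, then $I_{B_\mu}=n/m$, and Theorem~\ref{T:any}(ii) excludes an optimal domain. If $I_B<\infty$, then \eqref{Kpow} and \eqref{indb} give, for some $\delta>0$,
\[
\vp_B(s)K_s(t)\lesssim\min\{t/t_s,\,t_s/t\}^\delta\,\frac{b(t)}t .
\]
By Lemma~\ref{L:test}(b), condition \eqref{crit} holds with $A=B_\mu$. So an optimal domain exists.

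Assume next that $i_B=I_B=q<p$, and that an optimal domain exists. Then $I_{B_\mu}\le q$ by Theorem~\ref{T:any}(ii). Hence, for every $\varepsilon>0$,
\[
t^{\frac mn+\frac\gamma{nq}+\varepsilon}\lesssim b(t)\lesssim\vp_\mu(t)\lesssim t^{\frac1q-\varepsilon}.
\]
This forces $\frac1q\le\frac mn+\frac\gamma{nq}$, that is, $q\ge p$, a contradiction.

(i) In view of (ii), it remains to show that existence implies $i_B>p$. So let \eqref{crit} hold with $A=B_\mu$, and recall that $\vp_A\simeq\vp_h$ by Theorem~\ref{T:reg}(ii).

Suppose that $i_A\le p$. Given $L\ge1$ and $\theta=Le^L$, use \eqref{indi} to find $t<1/\theta$ with $\vp_h(\theta t)\ge\frac12\theta^{1/p}\vp_h(t)$. By \eqref{sandwich}, there is $s$ with $t_s\ge\theta t$ and $(\theta t/t_s)^{1/p}b(t_s)\ge\frac12\vp_h(\theta t)$. Put $W=\vp_B(s)K_s$. For $t<y<\theta t$, formulas \eqref{Kpow} and \eqref{sandwich} give
\[
yW(y)\ge\tfrac14(y/t)^{1/p}\vp_h(t)\qquad\text{and}\qquad\vp_h(y)\le(y/t)^{1/p}\vp_h(t).
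\]
By Lemma~\ref{L:test}(a), $\|W\|_{L^{\wt A}}\gtrsim L^{1-1/p}$. For large $L$, this contradicts \eqref{crit}.

Thus $i_A>p$. Consequently, for some $\delta>0$ and all $\tau\in[t,1]$,
\[
(t/\tau)^{1/p}b(\tau)\le(t/\tau)^{1/p}\vp_h(\tau)\lesssim(t/\tau)^\delta\vp_h(t).
\]
So the supremum in \eqref{sandwich} can be restricted to $\tau\le\theta_0t$, for a fixed $\theta_0$. In this range $b(\tau)\lesssim b(t)$. Therefore $\vp_A\simeq\vp_h\simeq b$, and \eqref{indb} shows that $i_B>p$.

(iii) Here $b(t)=\vp_h(t)=t^{1/p}$, so $\vp_\mu(t)\simeq t^{1/p}$ by \eqref{sandwich}. By Theorem~\ref{T:any}(i), an optimal domain exists if and only if $W^{m,p}(\Omega)\to L^p(\Ob,\mu)$. For $\dd\mu=|x-x_0|^{-mp}\dd x$, this is the classical Hardy inequality of order $m$, valid since $mp<n$, applied to $\mathcal Eu$. For an Ahlfors $\gamma$-regular measure, existence is excluded by part (i).
\end{proof}

\end{document}
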